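\documentclass{amsart}

\usepackage{amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathbf T}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of weighted bounds for variational Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Do and Lacey proved that the $r$-variation of the partial Fourier sums is bounded on $L^p(w)$ when $w\in A_q$, $1\le q<p$, and $r>\max(2q,\frac{pq}{p-q})$. We give a short proof, which covers the larger range $r>\max(2,\frac p{p-q})$ of Di Plinio--Do--Uraltsev. It assumes neither the Carleson--Hunt theorem nor its variational form. The variation is estimated pointwise, by smoothing the partial Fourier integrals along a decreasing sequence of Lipschitz graphs, and the weight enters only through the Hardy--Littlewood maximal function.
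\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

Let $f$ be integrable on $[0,1]$, with partial Fourier sums
$$S_nf(x):=\sum_{|k|<n}\widehat f(k)e^{i2\pi kx}\,,\qquad n\ge 0\,.$$
The $r$-variation of a function $X$ on a set $E\subset\R$ is
$$V^r\bigl(X(N):N\in E\bigr):=\sup_{K}\ \sup_{N_0<\dots<N_K\text{ in }E}\Bigl(\sum_{j=1}^K|X(N_j)-X(N_{j-1})|^r\Bigr)^{1/r}\,,$$
with the usual change for $r=\infty$. We abbreviate it to $V^r(X)$ when $E=\R$. This paper concerns the operator
$$S_{[r]}f(x):=V^r\bigl(S_nf(x):n\ge0\bigr)\,.$$

The boundedness of $S_{[\infty]}$ on $L^p$, $1<p<\infty$, is the Carleson--Hunt theorem \cite{carleson,hunt}. Hunt--Young \cite{hunt-young} extended it to $L^p(w)$ for $w\in A_p$, and Oberlin--Seeger--Tao--Thiele--Wright \cite{osttw} extended it to finite $r>\max(2,p')$. Do--Lacey \cite{do-lacey} obtained the following common generalization. As in their work, a weight on $[0,1]$ is identified with its periodic extension to $\R$.

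\begin{theorem}\label{t.cor}
If $1<p<\infty$ and $w\in A_p$, then $S_{[r]}$ is bounded on $L^p([0,1],w)$ for every $r$ exceeding a finite number that depends only on $p$ and $[w]_{A_p}$.
\end{theorem}

A weight in $A_p$ lies in $A_q$ for some $q<p$ determined by $p$ and $[w]_{A_p}$. Theorem~\ref{t.cor} is therefore a consequence of the next statement, which is the one we prove.

\begin{theorem}\label{t.main}
Suppose that $1\le q<p<\infty$, $w\in A_q$, and $r>\max(2,\frac p{p-q})$. Then there is $C=C(w,p,q,r)$ such that
$$\|S_{[r]}f\|_{L^p([0,1],w)}\le C\|f\|_{L^p([0,1],w)}\,.$$
\end{theorem}

The main theorem of \cite{do-lacey} is the case $r>\max(2q,\frac{pq}{p-q})$. Its proof passes to a model sum over bitiles, decomposes that sum by a weighted size and a weighted density, and uses a good-$\lambda$ inequality for counting functions and a weighted L\'epingle inequality. The range stated above is due to Di Plinio--Do--Uraltsev \cite{ddu}. They obtain it from a sparse bound, which rests on the outer measure embedding theorems of Di Plinio--Ou \cite{diplinio-ou} and Uraltsev \cite{uraltsev}. Benea--Muscalu \cite{benea-muscalu} reach sparse bounds by localizing and simplifying the analysis of the model sum in \cite{osttw}.

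The proof given here has no model sum, linearization, density, orthogonality between trees, exceptional set, or sparse form. It consists of three lemmas about a function $|f|\le 1_F$, none of which involves $w$.
\begin{itemize}
\item The local Fourier coefficients of $f$ that exceed $\delta$ lie under a collection of tops of total length about $\delta^{-2}|F|$ (Lemma~\ref{l.tops}).
\item At a fixed frequency, the variation over the scales where the coefficients stay below $\delta$ is about $\delta$ (Lemma~\ref{l.tree}).
\item The full variation is bounded pointwise by the sum, over dyadic $\delta$, of the $\ell^r$ norms of these single-frequency variations (Lemma~\ref{l.pointwise}).
\end{itemize}
Thus the level $\delta$ contributes about $\delta^{1-2/r}$, which is summable for $r>2$. Beyond textbook facts, the only result we quote is the unweighted variational inequality for averages over intervals, \eqref{e.averages} below.

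Sorting by the size of single coefficients, and replacing $f$ by a small bounded function through a stopping time, are ideas of Carleson \cite{carleson}. They also drive the recent proofs of the maximal inequality by Fragkos--Krause \cite{fragkos-krause} and Di Plinio \cite{diplinio}, which are the closest to this paper in method. Our first two lemmas are variants of the packing and bounded replacement steps in those works, and the Bessel inequality \eqref{e.bessel} is proved by the standard argument, as in Lacey--Thiele \cite{lacey-thiele}. In the Walsh setting, Oberlin \cite[Section 6]{oberlin} estimates variations pointwise by cutting the frequency axis into intervals that each see one tree. The construction that achieves this for Fourier integrals in Lemma~\ref{l.pointwise}, by Lipschitz graphs of slowly increasing slope, appears to be new.

\subsection{Notational convention}\label{s.notation}

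(i) On $\R$ the Fourier transform is $\widehat f(\xi)=\int f(x)e^{-i2\pi x\xi}dx$, and $\check\varphi$ is the inverse transform of $\varphi$.

\noindent (ii) $\M$ is the uncentered Hardy--Littlewood maximal operator, and $\M_tv=(\M|v|^t)^{1/t}$.

\noindent (iii) For $1<p<\infty$, a weight $w$ is in $A_p$ if
$$[w]_{A_p}:=\sup_I\Bigl(\frac1{|I|}\int_Iw\Bigr)\Bigl(\frac1{|I|}\int_Iw^{1-p'}\Bigr)^{p-1}<\infty\,,$$
and $w\in A_1$ if $\M w\le Cw$. These classes increase with $p$. We use three facts about $w\in A_p$, $1<p<\infty$, from \cite[Chapter 7]{grafakos}: $\M$ is bounded on $L^p(w)$; $w^{1-p'}\in A_{p'}$; and $w\in A_q$ for some $q=q(p,[w]_{A_p})\in(1,p)$. We write $w(F)=\int_Fw$.

\noindent (iv) An interval $I$ has center $c(I)$, and $AI$ is its concentric dilate by the factor $A$. We put $\widetilde\chi_I(y)=(1+\dist(y,I)/|I|)^{-1}$.

\noindent (v) We fix a smooth even function $\kappa$, supported in $[-1,1]$, with $\kappa(0)=\int\kappa=1$.

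\noindent (vi) Since $V^r$ decreases with $r$, we assume throughout that $2<r<\infty$.

\subsection{Transference to Fourier integrals}\label{s.transference}

For $f\in L^1(\R)$ let
$$C_{[r]}f(x):=V^r\Bigl(\int_0^\xi\widehat f(\eta)e^{i2\pi x\eta}d\eta:\xi\in\R\Bigr)\,.$$

\begin{theorem}\label{t.line}
Let $p,q,r$ be as in Theorem~\ref{t.main} and let $w$ be any $A_q$ weight on $\R$. Then for all $f\in L^1(\R)\cap L^p(\R,w)$,
\begin{equation}\label{e.line}
\|C_{[r]}f\|_{L^p(\R,w)}\le C\|f\|_{L^p(\R,w)}\,.
\end{equation}
\end{theorem}

Theorem~\ref{t.main} follows by a standard device. Take a Schwartz function $\vartheta$ with $|\vartheta|\ge1$ on $[0,1]$ and with $\widehat\vartheta$ supported in $(-\frac12,\frac12)$. For a trigonometric polynomial $g$,
$$\vartheta(x)S_ng(x)=\int_{|\xi|<n-1/2}\widehat{\vartheta g}(\xi)e^{i2\pi x\xi}d\xi\,,$$
so $S_{[r]}g\le2C_{[r]}(\vartheta g)$ on $[0,1]$. Since $g$ and $w$ are periodic, $\|\vartheta g\|_{L^p(\R,w)}\le C\|g\|_{L^p([0,1],w)}$. This proves Theorem~\ref{t.main} for trigonometric polynomials. They are dense in $L^p([0,1],w)$, which embeds in $L^1([0,1])$, and Fatou's lemma gives the general case.

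\section{Reduction to bounded functions}\label{s.reduction}

\subsection{The restricted estimate}
As in Hunt's work \cite{hunt}, it is enough to treat functions dominated by an indicator.

\begin{proposition}\label{p.restricted}
Let $1<q<\infty$, $w\in A_q$, and $qr'<p<qr$. If $F\subset\R$ is a bounded measurable set and $|f|\le1_F$, then
$$\|C_{[r]}f\|_{L^p(w)}\le Cw(F)^{1/p}\,.$$
\end{proposition}

To deduce Theorem~\ref{t.line}, note that $r>\frac p{p-q}$ means $q<p/r'$. Since $r'<r$, we may increase $q$ so that $\max(1,p/r)<q<p/r'$. Proposition~\ref{p.restricted} then applies to all exponents near $p$. A sublinear operator satisfying this restricted estimate at two exponents is of strong type at every exponent between them, by the Marcinkiewicz interpolation theorem \cite[Chapter V, Section 3]{stein-weiss}. Applied to functions on $[-N,N]$, with constants independent of $N$, this gives \eqref{e.line} for simple functions of bounded support. These are dense in $L^1\cap L^p(w)$, and Fatou's lemma completes the deduction.

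From now on $F$ and $f$ are fixed as in Proposition~\ref{p.restricted}, with $\|f\|_1>0$. No constant depends on them.

\subsection{Frequency projections and size}
For $\varphi\in C_c^\infty(\R)$, $\xi\in\R$ and $s>0$, let
\begin{align*}
\Pi^\varphi_{\xi,s}f(y)&:=\int\varphi\Bigl(\frac{\eta-\xi}s\Bigr)\widehat f(\eta)e^{i2\pi y\eta}d\eta\\
&\phantom{:}=\int f(z)e^{i2\pi\xi(y-z)}s\check\varphi(s(y-z))\,dz\,.
\end{align*}
The second formula makes sense for any bounded function, and it shows that
\begin{equation}\label{e.trivial}
|\Pi^\varphi_{\xi,s}f|\le C_\varphi\min(1,s\|f\|_1)\,.
\end{equation}
Fix a smooth $\Phi$ that is supported in $[-2,2]$ and equals a positive constant on $[-1,1]$.

\begin{definition}[Size]
The \emph{size} at $(x,\xi,s)$ is the Peetre maximal function
$$\size(x,\xi,s):=\sup_{y\in\R}\frac{|\Pi^\Phi_{\xi,s}f(y)|}{1+s|x-y|}\,.$$
\end{definition}

For $k\ge0$, the average of $|f|$ over $\{z:|z-y|\le2^k/s\}$ is at most $(1+s|x-y|)\M f(x)$. By the decay of $\check\Phi$, the size is therefore at most $C\M f(x)$. We multiply $\Phi$ by a small constant so that
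\begin{equation}\label{e.sizeM}
|\Pi^\Phi_{\xi,s}f(x)|\le\size(x,\xi,s)\le\M f(x)\le1\,.
\end{equation}
If $\varphi$ is supported in $[-1,1]$, then $\Pi^\varphi_{\xi,s}=\Phi(0)^{-1}\Pi^\varphi_{\xi,s}\Pi^\Phi_{\xi,s}$. Together with the inequality $1+s|x-z|\le(1+s|x-y|)(1+s|y-z|)$, this gives for such $\varphi$
\begin{equation}\label{e.control}
|\Pi^\varphi_{\xi,s}f(y)|\le C_\varphi(1+s|x-y|)\size(x,\xi,s)\,.
\end{equation}

\section{Selection of tops}\label{s.tops}

A \emph{top} is a product $T=I_T\times\omega_T$ of compact intervals with $|I_T||\omega_T|=2$.

\begin{lemma}\label{l.tops}
For each $n\ge1$ there is an at most countable collection $\T_n$ of tops with the following properties.
\begin{itemize}
\item[(i)] If $\size(x,\xi,s)>2^{-n}$, then some $T\in\T_n$ satisfies
$$x\in I_T\qquad\text{and}\qquad\omega_T\subset[\xi-20s,\xi+20s]\,.$$
\item[(ii)] For every $\epsilon>0$ and every measurable $u\ge0$,
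\begin{equation}\label{e.packing}
\sum_{T\in\T_n}\int_{I_T}u\le C_\epsilon2^{(2+\epsilon)n}\int_F\M u\,.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Fix $1\le m\le n$, and call a triple $(y,\xi,s)$ \emph{$m$-large} if $|\Pi^\Phi_{\xi,s}f(y)|>2^{-m}$. By \eqref{e.trivial}, $s$ is bounded away from zero on these triples. At step $j=1,2,\dots$, choose a remaining $m$-large triple $(y_j,\xi_j,s_j)$ such that $s_j\le2s$ for all the remaining ones. Then discard every triple with
\begin{equation}\label{e.discard}
|y-y_j|\le1/s_j\qquad\text{and}\qquad|\xi-\xi_j|\le18s\,.
\end{equation}
Stop if none is left. The functions $\phi_j(z):=e^{i2\pi\xi_j(y_j-z)}\check\Phi(s_j(y_j-z))$ satisfy $|\int f\phi_j|>2^{-m}/s_j$. We claim that for any finite set $S$ of indices and any $g\in L^2$,
\begin{equation}\label{e.bessel}
\sum_{j\in S}\Bigl|\int g\phi_j\Bigr|\le C\|g\|_2\Bigl(\sum_{j\in S}\frac1{s_j}\Bigr)^{1/2}\,.
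\end{equation}

\noindent\underline{Proof of \eqref{e.bessel}:}
Let $J_k$ be the interval with center $y_k$ and length $1/(2s_k)$. For $k\ge j$ we have $s_j\le2s_k$, and so
$$|\langle\phi_j,\phi_k\rangle|\le\frac C{s_k}(1+s_j|y_k-y_j|)^{-2}\le C\int_{J_k}(1+s_j|z-y_j|)^{-2}dz\,.$$
By the support of $\Phi$, this inner product vanishes unless $|\xi_k-\xi_j|\le2s_j+2s_k\le6s_k$. Suppose that $j\le k<l$ and that neither $\phi_k$ nor $\phi_l$ is orthogonal to $\phi_j$. Then $|\xi_l-\xi_k|\le6s_k+6s_l\le18s_l$. The $l$th triple survived step $k$, so $|y_l-y_k|>1/s_k$, and $J_k$ and $J_l$ are disjoint. Hence $\sum_{k\ge j}|\langle\phi_j,\phi_k\rangle|\le C/s_j$. It follows that $\|\sum_{j\in S}\alpha_j\phi_j\|_2^2\le C\sum_{j\in S}1/s_j$ whenever $|\alpha_j|=1$, and Cauchy--Schwarz gives \eqref{e.bessel}.

\medskip
Taking $g=f$ in \eqref{e.bessel} shows that $\sum_j1/s_j<\infty$. So either the selection stops or $s_j\to\infty$. In both cases each $m$-large triple $(y,\xi,s)$ is discarded at some step $j$, and then \eqref{e.discard} holds and $s_j\le2s$.

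Let $I_j\times\omega_j$ be the top centered at $(y_j,\xi_j)$ with $|I_j|=2^{n-m+4}/s_j$. We let $\T_n$ consist of these tops, for all $j$ and all $1\le m\le n$.

\medskip
\noindent\underline{Proof of (i):}
Choose $y$ with $|\Pi^\Phi_{\xi,s}f(y)|>2^{-n}(1+s|x-y|)$, and choose $k\ge0$ with $2^k\le1+s|x-y|<2^{k+1}$. By \eqref{e.sizeM} we have $k<n$, and $(y,\xi,s)$ is $m$-large for $m=n-k$. If it is discarded at step $j$, then
$$|x-y_j|\le\frac{2^{k+1}}s+\frac1{s_j}\le\frac{2^{k+3}}{s_j}=\frac{|I_j|}2\,.$$
Also $|\xi-\xi_j|\le18s$ and $|\omega_j|\le s_j/8\le s$, so $I_j\times\omega_j$ is the required top.

\medskip
\noindent\underline{Proof of (ii):}
Fix $m$ again. Since $\check\Phi$ decays rapidly, there is $A=C_\epsilon2^{\epsilon n}\ge1$ such that
$$\int_{\R\setminus AI_j}|\phi_j|\le2^{-n-1}/s_j\qquad\text{for all }j\,.$$
Let $\lambda>0$, and let $S$ be any finite set of indices $j$ with $|I_j|^{-1}\int_{I_j}u>\lambda$. For $j\in S$ the interval $AI_j$ lies in $\Omega_\lambda:=\{A\M u>\lambda\}$, so $|\int f1_{\Omega_\lambda}\phi_j|\ge2^{-m-1}/s_j$. Now \eqref{e.bessel} with $g=f1_{\Omega_\lambda}$ yields
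$$\sum_{j\in S}\frac1{s_j}\le C4^m|F\cap\Omega_\lambda|\,,\qquad\text{that is,}\qquad\sum_{j\in S}|I_j|\le C2^{n+m}|F\cap\Omega_\lambda|\,.$$
Take the supremum over $S$ and integrate in $\lambda$ to get $\sum_j\int_{I_j}u\le C2^{n+m}A\int_F\M u$. Summing over $m\le n$ proves \eqref{e.packing}.
\end{proof}

\section{The tree estimate}\label{s.tree}

Let $\mathcal A_tb(x)=\frac1{2t}\int_{x-t}^{x+t}b$. We quote the following classical form of L\'epingle's inequality \cite{lepingle,bourgain,jkrw,jsw}: for $r>2$ and $1<a<\infty$,
\begin{equation}\label{e.averages}
\|V^r(\mathcal A_tb:t>0)\|_{L^a(\R)}\le C_{a,r}\|b\|_{L^a(\R)}\,.
\end{equation}
In this section $\psi$ is a smooth function supported in $[\frac12,2]$ or in $[-2,-\frac12]$. Constants may depend on bounds for finitely many of its derivatives. From \eqref{e.averages} we get
\begin{equation}\label{e.lepingle}
\Bigl\|V^r\Bigl(\int_1^s\Pi^\psi_{0,t}b\,\frac{dt}t:s>0\Bigr)\Bigr\|_a\le C\|b\|_a\,.
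\end{equation}
Indeed, by reflection let $\psi$ be supported in $[\frac12,2]$. Let $b^+$ be the projection of $b$ to positive frequencies, so that $\|b^+\|_a\le C\|b\|_a$. Let $k$ be the even Schwartz function with $\widehat k(\eta)=\int_{|\eta|}^\infty\psi(z)\frac{dz}z$. Up to a term independent of $s$, the integral in \eqref{e.lepingle} equals
$$sk(s\,\cdot)*b^+=-\int_0^\infty2tk'(t)\,\mathcal A_{t/s}b^+\,dt\,,$$
and Minkowski's inequality applies.

Now fix $n\ge1$, an interval $I$, and a frequency $\zeta$. Put $\delta=2^{1-n}$ and
\begin{equation}\label{e.beta}
\beta(x):=\sup\{B>0:\size(x,\zeta,s)\le\delta\text{ for all }0<s<B\}\,.
\end{equation}
This function is upper semicontinuous, and it takes values in $(0,\infty]$ by \eqref{e.trivial}. The \emph{tree variation} is
$$W[n,I,\zeta,\psi](x):=V^r\Bigl(\int_{1}^s\Pi^\psi_{\zeta,t}f(x)\frac{dt}t:\ \frac1{|I|}\le s<\delta\beta(x)\Bigr)\,.$$
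It is zero if the range of $s$ is empty.

\begin{lemma}\label{l.tree}
For $1<a<\infty$ there is a constant $C$, independent of $n$, $I$ and $\zeta$, such that
$$\|W[n,I,\zeta,\psi]\|_{L^a(I)}\le Cn2^{-n}|I|^{1/a}\,.$$
\end{lemma}

\begin{proof}
After modulating $f$ we may assume that $\zeta=0$. Let $U$ be a primitive of $f$, and set
$$\rho(x):=\frac1{\delta\beta(x)}\,,\qquad D(x,y):=|x-y|+\rho(x)\,,\qquad d(y):=\inf_{x\in\R}D(x,y)\,.$$
We first show that, with $\Lambda=Cn\delta$,
\begin{equation}\label{e.primitive}
|U(x)-U(y)|\le\Lambda D(x,y)\qquad\text{for all }x,y\in\R\,.
\end{equation}

\noindent\underline{Proof of \eqref{e.primitive}:}
The functions $U_s(z)=\int U(z-v/s)\check\kappa(v)dv$ tend to $U$ as $s\to\infty$, and
$$\partial_zU_s=\Pi^\kappa_{0,s}f\,,\qquad\partial_sU_s=\frac i{2\pi s^2}\Pi^{\kappa'}_{0,s}f\,.$$
Let $x\ne y$, write $D=D(x,y)$, and let $z$ lie in the closed interval between $x$ and $y$. For $s\ge1/D$ we have
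$$|\Pi^\kappa_{0,s}f(z)|+|\Pi^{\kappa'}_{0,s}f(z)|\le C\min(1,\delta sD)\,.$$
When $\delta sD\ge1$ this is \eqref{e.trivial}. Otherwise $s<\beta(x)$, and it follows from \eqref{e.control}. Consequently $|U_{1/D}(x)-U_{1/D}(y)|\le C\delta D$, and
$$|U(z)-U_{1/D}(z)|\le C\int_{1/D}^\infty\min(1,\delta sD)\frac{ds}{s^2}=C\delta D\Bigl(1+\log\frac1\delta\Bigr)\,.$$
Using the last bound at $z=x$ and $z=y$ gives \eqref{e.primitive}.

\medskip
\noindent\underline{Replacing $f$ by a small function:}
As in McShane's extension formula, consider
$$y\mapsto\inf_{x\in\R}\bigl[\operatorname{Re}U(x)+\Lambda D(x,y)\bigr]\,.$$
By \eqref{e.primitive} this function lies between $\operatorname{Re}U$ and $\operatorname{Re}U+2\Lambda d$, and it is $\Lambda$-Lipschitz. Treating $\operatorname{Im}U$ in the same way, we obtain a Lipschitz function $L$, with derivative $b$, such that
$$|b|\le2\Lambda\,,\qquad|U-L|\le4\Lambda d\,.$$
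We split $f=b1_{3I}+b1_{\R\setminus3I}+(U-L)'$ and estimate the three contributions to $W$, keeping the range $1/|I|\le s<1/\rho(x)$ fixed.

By \eqref{e.lepingle}, the first contribution has $L^a$ norm at most $C\Lambda|I|^{1/a}$. For the other two we bound $V^r$ by the total variation. Let $x\in I$. Since $|\Pi^\psi_{0,t}(b1_{\R\setminus3I})(x)|\le C\Lambda/(t|I|)$, the second contribution is at most $C\Lambda$. After an integration by parts, the third is at most
$$C\Lambda\int_\R d(y)\int_{1/|I|\le t<1/\rho(x)}\frac{t\,dt}{(1+t|x-y|)^4}\,dy\,.$$
In this range of $t$, the quantity $1+t|x-y|$ is at least $1/\widetilde\chi_I(y)$ and at least $\frac12(1+tD(x,y))$. So the inner integral is at most $C\widetilde\chi_I(y)D(x,y)^{-2}$. Since $D(x,y)\ge\max(d(y),|x-y|)$, the third contribution is at most $C\Lambda$ times the Marcinkiewicz integral
$$E(x):=\int_{\{d>0\}}\frac{d(y)}{d(y)^2+|x-y|^2}\,\widetilde\chi_I(y)\,dy\,.$$
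Poisson averages are dominated by $\M$, so for $g\ge0$
$$\int Eg\le C\int\widetilde\chi_I\,\M g\le C|I|^{1/a}\|g\|_{a'}\,.$$
Thus $\|E\|_a\le C|I|^{1/a}$, and the lemma follows.
\end{proof}

\section{A pointwise variational inequality}\label{s.pointwise}

For $n\ge0$ let $c_n:=\frac n{20(n+1)}$, and for $n\ge1$ let
$$\psi_n(z):=\frac z{c_n}\,\kappa\Bigl(\frac{z-1}{c_n}\Bigr)\,.$$
Since $\frac1{40}\le c_n<\frac1{20}$ for $n\ge1$, the functions $\psi_n$ are supported in $[\frac12,2]$, and each of their derivatives is bounded uniformly in $n$. For $T\in\T_n$ with $\omega_T=[\zeta_T^-,\zeta_T^+]$, define
$$W_T:=n2^{-n}+W[n,I_T,\zeta_T^-,\psi_n]+W[n,I_T,\zeta_T^+,\psi_n(-\,\cdot)]\,.$$
Lemma~\ref{l.tree} gives
\begin{equation}\label{e.WT}
\|W_T\|_{L^a(I_T)}\le C_{a,r}\,n2^{-n}|I_T|^{1/a}\,,\qquad1<a<\infty\,.
\end{equation}

\begin{lemma}\label{l.pointwise}
Let $G_n:=\bigl(\sum_{T\in\T_n}1_{I_T}W_T^r\bigr)^{1/r}$. Then for every $x\in\R$,
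$$C_{[r]}f(x)\le C\sum_{n\ge1:\ 2^{-n}<\M f(x)}G_n(x)\,.$$
\end{lemma}

\begin{proof}
Fix $x$, and let $n_0\ge0$ be the integer with $2^{-n_0-1}<\M f(x)\le2^{-n_0}$. We extend the partial Fourier integral to the upper half plane by averaging:
$$X(\xi):=\int_0^\xi\widehat f(\eta)e^{i2\pi x\eta}d\eta\,,\qquad\widetilde X(\xi,s):=\int X(\xi+sv)\kappa(v)\,dv\,.$$
Then $\widetilde X(\xi,s)\to X(\xi)$ as $s\to0$. With $\kappa_1(v)=v\kappa(v)$ we have
\begin{equation}\label{e.derivatives}
\partial_\xi\widetilde X=s^{-1}\Pi^\kappa_{\xi,s}f(x)\,,\qquad\partial_s\widetilde X=s^{-1}\Pi^{\kappa_1}_{\xi,s}f(x)\,.
\end{equation}

\noindent\underline{Step 1: The graphs.}
Let $H>0$ be large. For $T\in\T_n$ put
$$h_T(\xi):=c_n\max_{\zeta\in\omega_T}|\xi-\zeta|=c_n\Bigl(|\xi-c(\omega_T)|+\frac1{|I_T|}\Bigr)\,.$$
Let $\T_n'$ be the set of $T\in\T_n$ with $x\in I_T$ and $\min h_T<H$. It is finite, because $\sum_{T\in\T_n}|I_T|<\infty$ by \eqref{e.packing}. Define
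$$h_{n_0}:=H\,,\qquad h_n:=\min\Bigl(h_{n-1},\min_{T\in\T_n'}h_T\Bigr)\quad\text{for }n>n_0\,.$$
Each $h_n$ is $c_n$-Lipschitz, with values in $(0,H]$.

We claim that $\size(x,\xi,s)\le2^{-n}$ whenever $s\le h_n(\xi)$. For $n=n_0$ this is \eqref{e.sizeM}. If $n>n_0$ and $\size(x,\xi,s)>2^{-n}$, then the top $T$ in Lemma~\ref{l.tops}(i) gives $h_n(\xi)\le h_T(\xi)\le20c_ns<s$. This proves the claim. By \eqref{e.derivatives}, \eqref{e.control} and \eqref{e.trivial} it follows that
\begin{equation}\label{e.gradient}
|\nabla\widetilde X(\xi,s)|\le C\min\bigl(2^{-n}/s,\ \|f\|_1\bigr)\qquad\text{for }0<s\le h_n(\xi)\,.
\end{equation}

Let $X_n(\xi):=\widetilde X(\xi,h_n(\xi))$. By \eqref{e.gradient} we have $|X_{n_0}'|\le C/H$, and
$$|X_n(\xi)-X(\xi)|\le C\int_0^H\min\bigl(2^{-n}/s,\|f\|_1\bigr)ds\longrightarrow0\qquad\text{as }n\to\infty\,.$$
Hence for any $N_0<\dots<N_K$,
$$\Bigl(\sum_{j=1}^K|X(N_j)-X(N_{j-1})|^r\Bigr)^{1/r}\le C\,\frac{N_K-N_0}H+\sum_{n>n_0}V^r(X_n-X_{n-1})\,.$$
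Since $H$ is arbitrary and $G_n$ does not depend on it, it suffices to show, uniformly in $H$, that
\begin{equation}\label{e.level}
V^r(X_n-X_{n-1})\le CG_n(x)\,,\qquad n>n_0\,.
\end{equation}

\noindent\underline{Step 2: One top.}
Fix $n>n_0$ and $T\in\T_n'$, and write $\delta=2^{1-n}$. Lowering the graph of $h_{n-1}$ by the single top $T$ changes $X_{n-1}$ by the Lipschitz function
$$Y_T(\xi):=\widetilde X\bigl(\xi,\min(h_T(\xi),h_{n-1}(\xi))\bigr)-X_{n-1}(\xi)\,.$$
We show that
\begin{equation}\label{e.onetop}
\|Y_T\|_\infty\le V^r(Y_T)\le CW_T(x)\,.
\end{equation}

Consider the half line $\xi\ge c(\omega_T)$. Write $\zeta=\zeta_T^-$ and $\xi=\zeta+t$, where $t\ge1/|I_T|$, and put $\gamma:=h_{n-1}(\zeta)$. Then
$$h_T(\xi)=c_nt\,,\qquad|h_{n-1}(\xi)-\gamma|\le c_{n-1}t\,.$$
By the claim in Step 1 we also have $\gamma\le\beta(x)$, where $\beta$ is given by \eqref{e.beta} for this $\zeta$ and $\delta$. We divide the half line into three ranges, some of which may be empty.

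(a) Let $t\ge\gamma/(c_n-c_{n-1})=20n(n+1)\gamma$. Then $h_T\ge h_{n-1}$, so $Y_T=0$. This is the reason for letting the slopes increase. It also gives the first inequality in \eqref{e.onetop}.

(b) Let $\delta\gamma\le t\le20n(n+1)\gamma$. On the set $\{h_T\ge h_{n-1}\}$ the function $Y_T$ vanishes, and so $Y_T'=0$ almost everywhere there. On the open set $\{h_T<h_{n-1}\}$, we apply \eqref{e.gradient} at level $n-1$ on both graphs to get $|Y_T'|\le C\delta/h_T\le C\delta/t$ almost everywhere. The total variation of $Y_T$ in this range is therefore at most $C\delta\log(20n(n+1)/\delta)\le Cn\delta$.

(c) Let $t<\delta\gamma$. Then $h_T<\gamma/2\le h_{n-1}$, so
$$Y_T(\zeta+t)=\widetilde X(\zeta+t,c_nt)-X_{n-1}(\zeta+t)\,.$$
By \eqref{e.gradient}, the last term has derivative at most $C\delta/\gamma$, and hence total variation at most $C\delta$ in this range. For the first term, the substitution $z=1+c_nv$ gives
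$$\frac d{dt}\widetilde X(\zeta+t,c_nt)=\int X'(\zeta+tz)\psi_n(z)\,dz=\frac1t\,\Pi^{\psi_n}_{\zeta,t}f(x)\,.$$
Since $1/|I_T|\le t<\delta\beta(x)$, its $r$-variation is at most $W[n,I_T,\zeta,\psi_n](x)$.

On the half line $\xi\le c(\omega_T)$ we write $\xi=\zeta_T^+-t$. As $\kappa$ is even, the same argument applies with $\psi_n(-\,\cdot)$ in place of $\psi_n$. Since $Y_T$ is continuous, $V^r(Y_T)$ is at most the sum of its $r$-variations over the six ranges. This proves \eqref{e.onetop}.

\medskip
\noindent\underline{Step 3: All tops of one level.}
If $\T_n'$ is empty then $X_n=X_{n-1}$. Otherwise list $\T_n'$ so that the centers $c(\omega_T)$ are nondecreasing, and let $T(\xi)$ be the last top in the list that minimizes $h_T(\xi)$. Then
$$X_n(\xi)-X_{n-1}(\xi)=Y_{T(\xi)}(\xi)\,.$$
If $T'$ precedes $T$, then $h_{T'}-h_T$ is nondecreasing. Hence $T(\xi)$ can only move forward in the list as $\xi$ increases, and the sets $\{\xi:T(\xi)=T\}$ are intervals that partition $\R$.

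Take any increasing sequence of frequencies. The steps that stay inside the interval of $T$ contribute at most $V^r(Y_T)^r$ to the sum of the $r$th powers of the increments of $X_n-X_{n-1}$. At most one step enters that interval, and at most one leaves it. Therefore
$$V^r(X_n-X_{n-1})^r\le\sum_{T\in\T_n'}\bigl(V^r(Y_T)^r+2^r\|Y_T\|_\infty^r\bigr)\,.$$
Together with \eqref{e.onetop}, this proves \eqref{e.level}.
\end{proof}

\section{The main argument: proof of Proposition~\ref{p.restricted}}\label{s.main}

Since $qr'<p<qr$, the number $\theta:=\frac qp-\frac1r$ lies in $(0,1-\frac2r)$. Fix $\epsilon>0$ such that
\begin{equation}\label{e.theta}
\theta<1-\frac{2+\epsilon}r\,.
\end{equation}
The weight $\sigma:=w^{1-q'}$ is in $A_{q'}$, and hence in $A_{q'/t}$ for some $1<t<q'$. Thus $\M$ and $\M_t$ are both bounded on $L^{q'}(\sigma)$.

Let $v\ge0$ with $\|v\|_{L^{q'}(\sigma)}=1$. For $T\in\T_n$, H\"older's inequality and \eqref{e.WT} with $a=rt'$ give
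$$\int_{I_T}W_T^r\,v\le C(n2^{-n})^r|I_T|\Bigl(\frac1{|I_T|}\int_{I_T}v^t\Bigr)^{1/t}\le C(n2^{-n})^r\int_{I_T}\M_tv\,.$$
We sum over $T$ by \eqref{e.packing}, and find
$$\int G_n^r\,v\le Cn^r2^{-n(r-2-\epsilon)}\int_F\M\M_tv\,.$$
The last integral is at most $w(F)^{1/q}\|\M\M_tv\|_{L^{q'}(\sigma)}\le Cw(F)^{1/q}$. By duality,
\begin{equation}\label{e.Gn}
\|G_n\|_{L^{rq}(w)}\le Cn2^{-n(1-\frac{2+\epsilon}r)}w(F)^{\frac1{rq}}\,.
\end{equation}

Lemma~\ref{l.pointwise} implies that
$$C_{[r]}f\le C(\M f)^\theta\sum_{n\ge1}2^{n\theta}G_n\,.$$
Since $\frac1p=\frac\theta q+\frac1{rq}$, H\"older's inequality, \eqref{e.Gn} and \eqref{e.theta} give
\begin{align*}
\|C_{[r]}f\|_{L^p(w)}&\le C\|\M f\|_{L^q(w)}^\theta\sum_{n\ge1}2^{n\theta}\|G_n\|_{L^{rq}(w)}\\
&\le Cw(F)^{\frac\theta q+\frac1{rq}}=Cw(F)^{1/p}\,.
\end{align*}
This proves Proposition~\ref{p.restricted}, and with it Theorems~\ref{t.line}, \ref{t.main} and \ref{t.cor}. \qed

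\end{document}
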